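\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\BMl}{\mathfrak l}
\newcommand{\BMr}{\mathfrak r}

\title[Local time of the `true' self-avoiding walk]
{A short proof of the Ray--Knight theorem for the continuous time `true'
self-avoiding walk on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T\'oth and Vet\H o showed that the local time profile of the continuous time
`true' self-avoiding walk, taken at an inverse local time, scales to a Brownian
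motion which is reflected between the initial and final positions of the walker
and absorbed elsewhere. We give a short, self-contained proof for all the rate
functions they allow. The reflected part of the profile is the Siegmund dual of
the absorbed part, so only the latter needs a boundary estimate. Two
supermartingales and Donsker's theorem then suffice.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

Consider a nearest neighbour walker on $\Z$ who chooses each neighbour with
probability proportional to $e^{-\beta\ell}$, where $\ell$ counts the earlier
visits to that neighbour. This is the `true' self-avoiding walk of \citet{APP}.
Its displacement after $n$ steps is predicted to be of order $n^{2/3}$.

The rigorous theory began with \citet{T95}, who counted crossings of edges
instead of visits to sites. For that variant he proved a Ray--Knight theorem,
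that is, a limit theorem for the local time profile at an inverse local time.
The scaling limit of the edge model was constructed by \citet{TW}, and
convergence to it was proved by \citet{KP}, who build on T\'oth's theorem.
\citet{KMMP} derive functional limit theorems for a wide class of walks, with
joint Ray--Knight theorems as the hypothesis.

\citet{TV} discovered that repulsion by sites also becomes tractable if time is
continuous. Their main result is the Ray--Knight theorem for this walk, and we
know of no proof other than theirs. It has three parts. The profile is first
written as a Markov chain whose steps are read off an auxiliary process $\eta$.
Four lemmas then control the return times, the mixing and the tails of $\eta$,
by means of comparison processes, large deviations and renewal theory. Finally,
an invariance principle for walks on a half-line, perturbed near the origin,
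gives the limit. This principle is stated there without proof, as the
continuous analogue of Theorem 4 of \citet{T95}.

We keep the first part and replace the other two. The profile consists of a
chain absorbed at $0$ and a chain reflected at $0$, and the point is that their
steps are given by random monotone maps which are \emph{inverse to each other}.
The transition probabilities of the reflected chain are therefore determined by
those of the absorbed one. This removes the need for the half-line invariance
principle: we never estimate how long the reflected chain stays near $0$, nor
how much it is pushed there. The absorbed chain agrees with an ordinary random
walk until it is small, and a square root supermartingale shows that it then
dies quickly. One further supermartingale replaces the four lemmas on $\eta$.

Several ingredients are borrowed. The decomposition into edges, the process
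$\eta$, its stationary law and its coupling by simultaneous jumps are from
\citet{TV}, and comparison with an ordinary random walk goes back to
\citet{T95}. The exponential clocks are in the spirit of Rubin's construction
\citep{D90}. The duality is that of \citet{S76}; in the continuum it appears as
the relation between forward and backward lines in \citet{TW}. The weighted
distance in Subsection \ref{ssmix} is the one used by \citet{HM} to prove
Harris' theorem. The process $\eta$ is a time change of a telegraph, or
zig-zag, process, for whose exponential ergodicity see \citet{FGM} and
\citet{BR}. Power test functions for chains with vanishing drift are classical
\citep{L60,AIM}. We use no theorem from these papers. The proof relies only on
textbook facts about martingales, Brownian motion and weak convergence; for the
last, see \citet{B99}.

The next subsection states the theorem. In Section \ref{RK} we construct the
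two chains, state two lemmas and deduce the theorem from them. The lemmas are
proved in Section \ref{proofs}.

\subsection{The random walk and the main result}

Fix a non-decreasing, non-constant function $w:\R\to(0,\infty)$. Let $X(t)$,
$t\ge0$, be the right-continuous walk on $\Z$ with $X(0)=0$ which jumps from
$k$ to $k\pm1$ at rate
\begin{equation}\label{rates}
w\big(\ell(t,k)-\ell(t,k\pm1)\big),\qquad\text{where}\quad
\ell(t,k):=\int_0^t\ind{X(s)=k}\dd s .
\end{equation}
Up to time $t$ these rates are at most $w(t)$, so there is no explosion. For
$j\in\Z$ and $r\ge0$ put
\[
T_{j,r}:=\inf\{t\ge0:\ell(t,j)>r\},\qquad \Lambda_{j,r}(k):=\ell(T_{j,r},k).
\]
Let $\lambda_{j,r}$ and $\rho_{j,r}$ be the smallest and the largest $k$ with
$\Lambda_{j,r}(k)>0$. (In the trivial case $j=r=0$, set both equal to $0$.)
Define
\begin{equation}\label{defpi}
I(u):=\int_0^u w(v)\dd v,\qquad
\pi(\mathrm du):=\frac1Z e^{-I(u)-I(-u)}\dd u,\qquad
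\sigma^2:=\int u^2\,\pi(\mathrm du),
\end{equation}
where $Z$ normalizes $\pi$. Since $w(u)-w(-u)$ is non-decreasing and eventually
positive, $\pi$ is a symmetric probability measure with exponentially small
tails, and $0<\sigma<\infty$.

For $x\in\R$ and $h\ge0$, let $W_{x,h}(y)$, $y\in\R$, consist of two independent
reflected Brownian motions, run to the left and to the right from
$W_{x,h}(x)=h$. Set
\[
\BMl_{x,h}:=\sup\{y<0\wedge x:W_{x,h}(y)=0\},\qquad
\BMr_{x,h}:=\inf\{y>0\vee x:W_{x,h}(y)=0\}.
\]

\begin{theorem}\label{main}
Let $j=j_A\in\Z$ and $r=r_A\ge0$ satisfy $j/A\to x\in\R$ and
$r/(\sigma\sqrt A)\to h\in[0,\infty)$ as $A\to\infty$. Then
\[
\left(\frac{\lambda_{j,r}}A,\ \frac{\rho_{j,r}}A,\
\frac{\Lambda_{j,r}(\lfloor A\,\cdot\,\rfloor)}{\sigma\sqrt A}\right)
\Longrightarrow
\Big(\BMl_{x,h},\ \BMr_{x,h},\ W_{x,h}\mathbf 1_{[\BMl_{x,h},\BMr_{x,h}]}\Big),
\]
with the topology of uniform convergence on $\R$ in the last coordinate.
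\end{theorem}

The choice $j=\lfloor Ax\rfloor$, $r=\lfloor\sqrt A\sigma h\rfloor$ gives
Theorem 1.1 of \citet{TV}, where $\pi$ is called $\rho$ and the two zeros of
$W_{x,h}$ are written with subscripts $0\wedge x$ and $0\vee x$. There
$T_{j,r}$ is defined with $\ge r$ in place of $>r$. We shall see that this
almost surely makes no difference if $r>0$. The strict inequality lets us
include $r=0$. Since $T_{j,r}=\sum_k\Lambda_{j,r}(k)$, integrating the profile
gives their Corollary 1.2.

\begin{corollary}
Under the same assumptions,
$T_{j,r}/(\sigma A^{3/2})\Longrightarrow
\int_{\BMl_{x,h}}^{\BMr_{x,h}}W_{x,h}(y)\dd y$.
\end{corollary}

\section{Ray--Knight construction and duality}\label{RK}

We express the profile through two Markov chains, both built from the walk on a
single edge, and then find their scaling limits.

\subsection{The basic construction}

Consider the walk with rates \eqref{rates} on just two sites, \emph{home} and
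\emph{away}, started at home. To construct it, take independent mean one
exponential variables $E_1,E_2,\dots$, and end the $n$th stay when the jump
rate, integrated over that stay, reaches $E_n$. Let $s_i$ and $t_i$ be the total
lengths of the first $i$ stays at home and away, respectively, with
$s_0=t_0=0$. For $i\ge1$ these variables are finite and their laws have no
atoms. They tend to infinity almost surely. Indeed, if $s_i\le M$ for all $i$,
then the rate of leaving home never exceeds $w(M)$, so that
$E_1+E_3+\dots\le Mw(M)$. The same argument applies to $t_i$.

Define non-decreasing random maps $F,G:[0,\infty)\to[0,\infty)$ by
\[
F(s):=t_i\quad\text{for } s_i\le s<s_{i+1},\qquad
G(t):=s_{i+1}\quad\text{for } t_i\le t<t_{i+1}.
\]
If at some moment the walker has spent time $s$ at home and time $t$ away, then
\begin{equation}\label{edge}
\begin{aligned}
t&\le F(s),&&\text{with equality if the walker is at home},\\
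s&\le G(t),&&\text{with equality if the walker is away}.
\end{aligned}
\end{equation}
Note that $F(0)=0$, $G>0$ and $\PP(F(s)=0)=\PP(s_1>s)=e^{-I(s)}$.

With independent copies $F_n$ of $F$ and $G_n$ of $G$, define the
\emph{absorbed chain} $S$, its absorption time $\zeta$, and the \emph{reflected
chain} $R$ by
\[
S_n:=F_n(S_{n-1}),\qquad \zeta:=\inf\{n\ge0:S_n=0\},\qquad R_n:=G_n(R_{n-1}).
\]
A subscript on $\PP$ or $\EE$ indicates the starting point.

\begin{proposition}\label{profile}
Let $j\ge0$ and $r\ge0$. Then $T_{j,r}<\infty$ almost surely, and the sequences
$(\Lambda_{j,r}(j+n))_{n\ge0}$ and $(\Lambda_{j,r}(j-n))_{n\ge0}$ are
independent and start from $r$. The first evolves as $S$. The second evolves as
$R$ for $j$ steps and as $S$ afterwards.
\end{proposition}

\begin{proof}
Give each edge $e$ of $\Z$ an independent two-site walker, with maps $F_e,G_e$,
whose home is the endpoint nearer to $0$. Build $X$ as follows. While $X$ is at
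$k$, run the walkers of the two edges at $k$ and freeze all the others. When one
of the two jumps, $X$ jumps with it. By induction over the jumps, each walker
always sits at the endpoint of its edge nearer to $X(t)$, and its occupation
times are the values of $\ell(t,\cdot)$ at the two endpoints. By the lack of
memory of the exponential variables, $X$ has the rates \eqref{rates}.

Set $\Gamma(j):=r$ and define $\Gamma$ outwards from $j$. If $e=\{k,k'\}$ and
$k$ is the endpoint nearer to $j$, put $\Gamma(k'):=F_e(\Gamma(k))$ if $k$ is
the home of $e$, and $\Gamma(k'):=G_e(\Gamma(k))$ otherwise. The second case
occurs exactly for the $j$ edges between $0$ and $j$, so $\Gamma$ has the law
claimed for $\Lambda_{j,r}$.

For $t<T_{j,r}$, monotonicity and \eqref{edge} give $\ell(t,\cdot)\le\Gamma$,
whence $t\le\sum_k\Gamma(k)$. This sum is finite because $\zeta<\infty$ almost
surely, by Lemma \ref{absorb} below, which concerns the chain $S$ alone. Thus
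$T_{j,r}<\infty$. By right-continuity $X(T_{j,r})=j$, so the cases of equality
in \eqref{edge} give $\Lambda_{j,r}=\Gamma$.
\end{proof}

A fixed $r>0$ almost surely differs from all the $s_i$ and $t_i$ of the two
edges at $j$. So $X$ does not leave $j$ at the instant when $\ell(t,j)$ reaches
$r$, and the two definitions of $T_{j,r}$ agree.

The following identity is the key to the proof.

\begin{proposition}[Duality]\label{duality}
For all $s,t\ge0$ and $n\ge0$,
\[
\PP_t(R_n\ge s)=\PP_s(S_n\le t).
\]
\end{proposition}

\begin{proof}
If $s\in[s_i,s_{i+1})$ and $t\in[t_k,t_{k+1})$, then both $F(s)\le t$ and
$s<G(t)$ say that $i\le k$. As the law of $G(t)$ has no atoms, this proves the
case $n=1$. Now run $S$ from $s$ and $R$ from $t$ independently. Conditioning on
$(S_l,R_m)$ gives $\PP(S_{l+1}\le R_m)=\PP(S_l\le R_{m+1})$. Apply this $n$
times.
\end{proof}

\subsection{Technical lemmas}

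Below, $c$, $C$ and $\gamma$ are positive finite constants depending only on
$w$. The values of $c$ and $C$ may change from line to line. The first lemma
says that, far from $0$, the steps of both chains have nearly the law $\pi$.

\begin{lemma}\label{mix}
Let $\eta$ be either of the processes $F(s)-s$ and $G(s)-s$, $s\ge0$. It can be
coupled with a right-continuous process $\eta^*$ so that, for every $s\ge0$,
the variable $\eta^*(s)$ has law $\pi$ and
\[
\EE\Big[\big(e^{\gamma|\eta(s)|}+e^{\gamma|\eta^*(s)|}\big)
\ind{\eta(s)\ne\eta^*(s)}\Big]\le Ce^{-cs}.
\]
Moreover, $\sup_s\EE e^{\gamma|\eta(s)|}<\infty$.
\end{lemma}

The second lemma is our only boundary estimate.

\begin{lemma}\label{absorb}
For all $s\ge0$ and all integers $n\ge1$,
\[
\PP_s\Big(\zeta>n\ \text{ or }\ \sup_kS_k>\sqrt n\Big)\le C(1+\sqrt s)\,n^{-1/4}.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{main}}

For a sequence $U$ write $U^A(y):=U_{\lfloor Ay\rfloor}/(\sigma\sqrt A)$,
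$y\ge0$. Let $B$ be a standard Brownian motion, started from $h$ unless
indicated otherwise, and let $\tau$ be its hitting time of $0$. In Steps 1--3
the chain starts from any deterministic $r=r_A$ with $r/(\sigma\sqrt A)\to h$.

We use the following standard fact twice.
\begin{itemize}
\item[($*$)] Let $\xi_A\Rightarrow\xi$, and let $\chi_A$ have conditional law
$p_A(a,\cdot)$ given $\xi_A=a$. If $p_A(a_A,\cdot)\Rightarrow p(a,\cdot)$
whenever $a_A\to a$, then $(\xi_A,\chi_A)\Rightarrow(\xi,\chi)$, where $\chi$
has conditional law $p(\xi,\cdot)$.
\end{itemize}
To see it, realize $\xi_A\to\xi$ almost surely and apply dominated convergence.

\medskip\noindent\emph{Step 1: comparison with a random walk.}
Let $U$ be $S$ or $R$. Take independent copies $(\eta_n,\eta_n^*)$ of the
corresponding pair in Lemma \ref{mix}, and set $U_0=Y_0=r$ and
\[
U_n=U_{n-1}+\eta_n(U_{n-1}),\qquad Y_n=Y_{n-1}+\eta_n^*(U_{n-1}).
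\]
The $n$th pair is independent of the past, so the steps of $Y$ are independent
with law $\pi$. They have mean $0$ and variance $\sigma^2$, and Donsker's
theorem gives $Y^A\Rightarrow B$, locally uniformly. Put $K:=A^{1/4}$. By Lemma
\ref{mix} and a union bound, outside an event of probability at most
$CA^2e^{-cK}\to0$ we have, for all $1\le n\le A^2$,
\begin{equation}\label{good}
|U_n-U_{n-1}|\le K,\qquad\text{and}\qquad
U_n-U_{n-1}=Y_n-Y_{n-1}\ \text{ if }\ U_{n-1}>K.
\end{equation}

\medskip\noindent\emph{Step 2: the absorbed chain.}
We claim that, with the uniform topology on $[0,\infty)$,
\begin{equation}\label{Slimit}
(S^A,\ \zeta/A)\Longrightarrow\big(B(\cdot\wedge\tau),\ \tau\big).
\end{equation}
Let $\nu:=\min\{n\ge0:Y_n\le K\}$. Since $K=o(\sqrt A)$ and $B$ takes negative
values immediately after $\tau$, we have $(Y^A,\nu/A)\Rightarrow(B,\tau)$. So,
with probability tending to one, $\nu\le A^2$ and \eqref{good} holds. In that
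case $S_n=Y_n$ for $n\le\nu$, and $\nu$ is the time at which $S$ first enters
$[0,K]$. Apply the strong Markov property at this entrance time, and Lemma
\ref{absorb} with $n=\lfloor A^{3/4}\rfloor$. With probability
$1-O(A^{-1/16})$, the chain is absorbed within $A^{3/4}$ further steps, without
exceeding $A^{3/8}$ on the way. This last piece vanishes under the scaling, and
\eqref{Slimit} follows.

\medskip\noindent\emph{Step 3: the reflected chain.}
We claim that, locally uniformly,
\begin{equation}\label{Rlimit}
R^A\Longrightarrow|B|.
\end{equation}
Let $n/A\to y>0$ and $z>0$. By duality and \eqref{Slimit},
\[
\PP_r\big(R_n\ge z\sigma\sqrt A\big)=\PP_{z\sigma\sqrt A}(S_n\le r)
\longrightarrow\PP_z\big(B(y\wedge\tau)\le h\big).
\]
For $h>0$ the convergence holds because the limit law has no atom at $h$. For
$h=0$ the upper bound comes from weak convergence, and the lower bound from
$\PP_{z\sigma\sqrt A}(\zeta\le n)\to\PP_z(\tau\le y)$. If $N$ is centred normal
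with variance $y$, the reflection principle shows that the limit equals
\[
1-\PP(N>h-z)+\PP(N>h+z)=\PP(|h-N|\ge z)=\PP_h(|B(y)|\ge z).
\]
So the transition probabilities of $R^A$ converge to those of $|B|$ along every
convergent sequence of starting points. By the Markov property and ($*$), the
finite dimensional distributions converge.

For tightness, observe that \eqref{good} implies, for $m<n\le A^2$,
\begin{equation}\label{osc}
|R_n-R_m|\le2K+\max_{m\le k,l\le n}|Y_k-Y_l|.
\end{equation}
This is clear if $R>K$ throughout $[m,n)$. Otherwise, let $k$ and $l$ be the
first and last times in $[m,n)$ at which $R\le K$. Then
$0\le R_m\le K+|Y_m-Y_k|$ and $0\le R_n\le2K+|Y_n-Y_{l+1}|$, which gives
\eqref{osc}. Hence, with probability tending to one, the modulus of continuity
of $R^A$ on a given compact interval exceeds that of $Y^A$ by at most
$2K/(\sigma\sqrt A)\to0$. This proves \eqref{Rlimit}.

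\medskip\noindent\emph{Step 4: the profile.}
By the mirror symmetry of the walk we may assume $j\ge0$, and use Proposition
\ref{profile}. Since $G>0$, apart from the trivial case $j=r=0$ we have
\[
\rho_{j,r}=j+\zeta-1,\qquad\lambda_{j,r}=1-\zeta',
\]
where $\zeta$ and $\zeta'$ are the absorption times of the copies of $S$ to the
right of $j$ and to the left of $0$. The profile to the right of $j$ converges,
jointly with $\zeta/A$, by \eqref{Slimit}, and it is independent of the rest.
The profile from $j$ down to $0$ converges by \eqref{Rlimit}. By \eqref{Slimit}
and ($*$), it does so jointly with the profile to the left of $0$ and with
$\zeta'/A$. The limits are uniformly continuous, so the shifts of $o(A)$ sites
due to rounding and to $j-Ax$ have no effect.

The limiting curve is thus a Brownian motion run in both directions from the
point $(x,h)$, reflected at zero over $[0,x]$ and stopped at its first zero on
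either side of this interval. These two zeros are the limits of
$\lambda_{j,r}/A$ and $\rho_{j,r}/A$. As $B=|B|$ up to time $\tau$, the Markov
property of $|B|$ identifies this triple with the one in the theorem. \qed

\section{Proof of the lemmas}\label{proofs}

\subsection{Exponential convergence of the steps}\label{ssmix}

\begin{proof}[Proof of Lemma \ref{mix}]
In both cases $s$ is the time spent at one of the two sites, and $\eta(s)$ is
the excess of the time spent at the other. So $\eta$ decreases at unit speed,
and when $\eta=u$ the walker leaves at rate $w(-u)$. During the stay at the
other site the excess $v$ grows from $u$, and the stay ends at rate $w(v)$.
Hence $\eta$ is a Markov process whose jumps from $u$ to $v$ have rate density
\[
q(u,v):=w(-u)\,w(v)\,e^{I(u)-I(v)}\,\ind{u<v}.
\]
The two cases differ only in that $\eta(0)=0$ or $\eta(0)=s_1$. Whatever the
initial value, the jump rate up to time $s$ is at most $w(s-\eta(0))$, so there
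is no explosion. Let $\eta^*$ be the same Markov process started from $\pi$.

\medskip\noindent\emph{Stationarity.}
Consider a path of $\eta^*$ on $[0,s]$ with $n\ge0$ jumps, at times
$\theta_1<\dots<\theta_n$, and put $\theta_0=0$, $\theta_{n+1}=s$. Between
$\theta_i$ and $\theta_{i+1}$ it slides from some $v_i$ down to
$u_i=v_i-(\theta_{i+1}-\theta_i)$. The probability of no jump along this slide
is $e^{I(-v_i)-I(-u_i)}$. Multiply these factors, the factors $q(u_{i-1},v_i)$
and the density of $\pi$ at $v_0$. With $g(v):=w(v)e^{I(-v)-I(v)}$, we find that
$(\theta_1,\dots,\theta_n,v_0,\dots,v_n)$ has density
\[
\frac1Z\,e^{-I(v_0)-I(-u_n)}\prod_{i=1}^n g(-u_{i-1})\,g(v_i)\,\ind{u_{i-1}<v_i}.
\]
This expression is unchanged if we reverse both time and sign, that is, under
$\theta_i\mapsto s-\theta_{n+1-i}$, $v_i\mapsto-u_{n-i}$, which sends $u_i$ to
$-v_{n-i}$. The map is an affine involution, so it preserves Lebesgue measure.
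Summing over $n$, we see that $-\eta^*(s)$ has the law of $\eta^*(0)$. As $\pi$
is symmetric, $\eta^*(s)$ has law $\pi$.

\medskip\noindent\emph{Drift.}
Choose $b>0$ with $w(b)>w(-b)$, and define $\kappa>\gamma>0$ by
$w(\pm b)=\kappa\pm\gamma$. Let $V(u):=e^{\gamma|u|}$. By Fubini's theorem, the
generator $H$ of $\eta$ acts on $V$, for $u\ne0$, by
\[
HV(u)=-V'(u)+w(-u)J(u),\qquad J(u):=\int_u^\infty e^{I(u)-I(v)}V'(v)\dd v .
\]
Since $w\ge\kappa+\gamma$ on $[b,\infty)$ and $w\le\kappa-\gamma$ on
$(-\infty,-b]$, the function $J$ is locally bounded, and
\begin{align*}
0\le J(u)&\le\gamma V(u)/\kappa&&\text{for }u\ge b,\\
J(u)&\le-\gamma V(u)\int_0^{|u|-b}e^{-\kappa z}\dd z+J(0)&&\text{for }u\le-b.
\end{align*}
In the second line we split the integral at $-b$ and $0$, dropped the negative
middle part and used $I(u)\le0$ in the last part. Now
$w(-u)\le\kappa-\gamma$ in the first case and $w(-u)\ge\kappa+\gamma$ in the
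second. Both give $\limsup_{|u|\to\infty}HV(u)/V(u)\le-\gamma^2/\kappa$. So
there are constants $c_1,C_1>0$ with
\begin{equation}\label{drift}
HV\le C_1-2c_1V .
\end{equation}
Also $\EE V(\eta(0))\le\EE V(s_1)=1+J(0)<\infty$, and $\int V\dd\pi<\infty$
because $w(u)-w(-u)\ge2\gamma$ for $u\ge b$.

\medskip\noindent\emph{Coupling.}
Start $\eta$ and $\eta^*$ independently. From $(u,u^*)$, let them jump together
to $(v,v)$ with rate density $q(u,v)\wedge q(u^*,v)$, and separately with the
remaining rates. Each coordinate has the right law, and once equal they stay
equal. If $|u|,|u^*|\le M$, then integration over $v>M$ shows that the total
rate $\mu(u,u^*)$ of joint jumps is at least $w(-M)e^{I(-M)-I(M)}>0$.

Fix $M>0$ with $c_1V(M)\ge2C_1+1$, and then $L$ with $L\mu\ge2C_1+1$ on
$[-M,M]^2$. Put
\[
\Phi(u,u^*):=\big(L+V(u)+V(u^*)\big)\ind{u\ne u^*}.
\]
A joint jump sends $\Phi$ to $0$. So, by \eqref{drift} and the choice of $M$ and
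$L$, the generator $\bar H$ of the pair satisfies, off the diagonal,
\begin{align*}
\bar H\Phi(u,u^*)&\le HV(u)+HV(u^*)-L\mu(u,u^*)\\
&\le-1-c_1\big(V(u)+V(u^*)\big)\le-c\,\Phi(u,u^*),
\end{align*}
where $c=c_1\wedge L^{-1}$. On the diagonal $\bar H\Phi=\Phi=0$. Apply Dynkin's
formula to $e^{cs}\Phi(\eta(s),\eta^*(s))$ up to the exit from a large square.
This is allowed because $\Phi$ is locally Lipschitz along the deterministic
motion and $\int q(u,v)V(v)\dd v$ is locally bounded. Letting the square grow,
we obtain from Fatou's lemma
\[
\EE\,\Phi(\eta(s),\eta^*(s))\le e^{-cs}\,\EE\,\Phi(\eta(0),\eta^*(0))\le Ce^{-cs}.
\]
This gives the first assertion, and also
$\EE V(\eta(s))\le\int V\dd\pi+C$.
\end{proof}

\subsection{Decay of the survival probability}

\begin{proof}[Proof of Lemma \ref{absorb}]
Let $\eta(s)=F(s)-s$. By Lemma \ref{mix}, the first three moments of $\eta(s)$
are within $Ce^{-cs}$ of those of $\pi$, which are $0$, $\sigma^2$ and $0$.
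Taylor's formula gives $\sqrt{1+z}\le1+z/2-z^2/8+z^3/16$ for all $z\ge-1$.
Taking $z=\eta(s)/s$, we find $a>0$ such that
\[
\EE\sqrt{F(s)}\le\sqrt s-\frac{\sigma^2}9\,s^{-3/2}\qquad\text{for }s\ge a .
\]
To cover small $s$ as well, we add a jump at the origin. Let
\[
f(s):=\sqrt s+D\,\ind{s>0},\qquad D:=(1+\sqrt a)\,e^{I(a)} .
\]
For $0<s\le a$, monotonicity of $F$ and $\PP(F(a)=0)=e^{-I(a)}$ give
\[
\EE f(F(s))\le\EE f(F(a))\le\sqrt a+D\big(1-e^{-I(a)}\big)=D-1\le f(s)-1 .
\]
As $f(s)\ge1\vee\sqrt s$ for $s>0$, the two bounds combine into
\begin{equation}\label{super}
\EE f(F(s))\le f(s)-cf(s)^{-3}\qquad\text{for all }s>0 .
\end{equation}
Since also $F(0)=0$, the sequence $f(S_k)$ is a non-negative supermartingale.
The maximal inequality yields $\PP_s(\sup_kS_k>\sqrt n)\le f(s)\,n^{-1/4}$.

For $k<n$, H\"older's inequality and \eqref{super} give
\begin{align*}
\PP_s(\zeta>n)^4\le\PP_s(S_k>0)^4
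&\le\big(\EE_sf(S_k)\big)^3\,\EE_s\big[f(S_k)^{-3};\,S_k>0\big]\\
&\le c^{-1}f(s)^3\big(\EE_sf(S_k)-\EE_sf(S_{k+1})\big).
\end{align*}
Summing over $0\le k<n$, we get $n\,\PP_s(\zeta>n)^4\le c^{-1}f(s)^4$. Together
with $f(s)\le D(1+\sqrt s)$, these two estimates prove the lemma.
\end{proof}

\end{document}
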